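# A short proof of the variational formulas for the quenched free energy of a random walk in a random potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rassoul-Agha, Seppäläinen and Yilmaz proved three variational formulas for the quenched free energy of a random walk in a stationary ergodic potential. Their proof imports two substantial results: the existence of the free energy and a uniform ergodic theorem for cocycles. We give a short proof of the full theorem, including the existence of the free energy, whose only non-elementary input is Kingman's theorem. The idea is to identify the free energy with a supremum of finite-volume expectations, from which a centered cocycle cancels exactly. We also give short proofs of their theorems on minimizers and disorder regimes.

## 1. Introduction

### 1.1. Setting

Let $\mathcal R\subset\mathbb Z^d$ be finite, with $r=|\mathcal R|\ge2$. We allow $0\in\mathcal R$. The group $\mathcal G$ generated by $\mathcal R$ acts ergodically on a probability space $(\Omega,\mathfrak S,\mathbb P)$ by measure-preserving maps $T_x$. The individual maps need not be ergodic. Since $\mathcal G$ is countable, an almost sure statement holds almost surely at all the points $T_x\omega$ simultaneously.

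A *potential* is a measurable function $V:\Omega\times\mathcal R\to\mathbb R$. Paths have steps in $\mathcal R$. The step from $x$ to $x+z$ has weight $r^{-1}e^{V(T_x\omega,z)}$, and the weight of a path is the product of the weights of its steps. The partition function $Z_n$ is the total weight of the $n$-step paths from $0$. Thus $Z_n=Q^n1$, where
$$
Qg(\omega)=\frac1r\sum_{z\in\mathcal R}e^{V(\omega,z)}g(T_z\omega).
$$

A measurable $F:\Omega\times\mathcal R\to\mathbb R$ is a *cocycle* if, almost surely, the sum $\sum_iF(T_{x_i}\omega,x_{i+1}-x_i)$ along a path depends only on the endpoints of the path. Let $\mathcal K_0$ be the set of cocycles for which every $F(\cdot,z)$ is integrable with mean zero. Let $L^+$ be the set of measurable $g$ with $0<g<\infty$ a.s. Let $L^{++}$ consist of those $g\in L^+$ that are a.s. bounded below by a positive constant. Define
$$
K(F)=\operatorname*{ess\,sup}_\omega\,\log\Big(\frac1r\sum_z e^{V(\omega,z)+F(\omega,z)}\Big),
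\qquad
K'(g)=\operatorname*{ess\,sup}\,\log\frac{Qg}{g}.
$$

Put $U=\log r+\sum_zV^-(\cdot,z)\ge0$. Every step from $x$ then has weight at least $e^{-U(T_x\omega)}$. Let $D_j$ be the set of endpoints of $j$-step paths from $0$, and let
$$
S(n,\varepsilon)=\max_{z\in\mathcal R\setminus\{0\}}\ \max_{x\in D_1\cup\dots\cup D_n}\ \sum_{0\le i\le\varepsilon n}U\circ T_{x+iz}.
$$
Our hypothesis is
$$
V(\cdot,z)\in L^1\ \text{ for all }z,
\qquad
\lim_{\varepsilon\downarrow0}\,\limsup_{n\to\infty}\frac{S(n,\varepsilon)}n=0\quad\text{a.s.}
\tag{H}
$$
The hypothesis $V\in\mathcal L$ of [RSY17] is the same condition with $|V|$ in place of $V^-$, so it implies (H).

### 1.2. The theorem

The *type* of a path is the vector $a\in\mathbb Z_+^{\mathcal R}$ whose coordinate $a_z$ counts the steps equal to $z$. A path of type $a$ from $0$ has length $|a|=\sum_za_z$ and ends at $x(a)=\sum_za_zz$. Let $G_a$ be the logarithm of the total weight of these paths, with $G_0=0$. It is integrable if $V$ is. With $\mathbb N=\{1,2,\dots\}$, set
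$$
\Lambda=\sup_{a\in\mathbb N^{\mathcal R}}\frac{\mathbb EG_a}{|a|}\in(-\infty,\infty].
\tag{1}
$$

**Theorem 1.** *Assume (H). Then $n^{-1}\log Z_n\to\Lambda$ almost surely, and*
$$
\Lambda=\inf_{F\in\mathcal K_0}K(F)=\inf_{g\in L^+}K'(g)=\inf_{g\in L^{++}}K'(g).
\tag{2}
$$
*The last two infima are unchanged if $g$ is required to be measurable with respect to a given sub-$\sigma$-algebra that makes all the $Z_n$ measurable.*

This contains the main theorem of Rassoul-Agha, Seppäläinen and Yilmaz [RSY17, Theorem 2.1]. The infima in (2) are their formulas (qVar0), (qVar1) and (qVar2). The last sentence gives their future-measurable version for directed walks with local potentials.

**Theorem 2** ([RSY17, Theorem 2.3] for $V\in\mathcal L$). *Assume (H). Then the infimum over $\mathcal K_0$ is attained.*

### 1.3. Earlier proofs

The cocycle formula grew out of work on homogenization [KRV06] and on large deviations [Ros06, Y09]. It was proved for $V\in\mathcal L$ and countably generated $\mathfrak S$ in [RSY13], by a minimax argument.

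The simplest earlier proof that I know is that of [RSY17]. It is the proof invoked in [GRS16] and adapted to zero temperature in [S17]. It rests on two outside results.

1. **Existence of the free energy** [RS14, Theorem 2.2]. This is proved from Kingman's theorem, by constructing point-to-point free energies and approximating by rational velocities.
2. **The uniform ergodic theorem for cocycles** [GRSY15, Theorem A.3]. It says that a centered cocycle bounded above by a function in $\mathcal L$ has path sums $o(n)$, uniformly over $n$-step paths from $0$. Its proof passes through averages over rectangles and the multiparameter ergodic theorem.

The existence of a minimizer is proved in [RSY17] with a decomposition lemma from [KV08], weak compactness in $L^1$, and Mazur's theorem.

### 1.4. What is new

The contribution is a simpler proof.

- **The cocycle ergodic theorem is eliminated.** Adding a centered cocycle to $V$ leaves every $\mathbb EG_a$ unchanged. The inequality $\Lambda\le K(F)$, previously the hard direction, follows by taking one expectation at a fixed path length (Step 4).
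- **The limit is proved directly in the form (1)** (Steps 1–3). We sort paths by type and use only types with all coordinates positive. The approximation then consists of rounding up each coordinate, and all the Kingman limits involved are deterministic. No function of the velocity is constructed.
- **The minimizer comes from the parallelogram law in $L^2$** (Section 3), with no compactness argument.

Several ideas are borrowed. Extending a path by straight runs, with the zero steps spread along one run, comes from [RS14]. The series in Step 6 is the one used in [RSY17]. Factoring a cocycle out at a fixed endpoint is familiar in point-to-point problems; see [JNR22, Section 5], where it is combined with Birkhoff's theorem and a shape theorem. One-sided hypotheses like (H) appear in [GRSY15, JNR22].

We use one quoted theorem, in its textbook form [K68], [W82, Theorem 10.1].

**Kingman's theorem.** *Let $T$ preserve $\mathbb P$, and let $f_m\in L^1$ satisfy $f_{m+k}\ge f_m+f_k\circ T^m$ for all $m,k\ge1$. Then $f_m/m$ converges a.s. to a $(-\infty,\infty]$-valued random variable $\gamma$ with $\gamma^-\in L^1$, and $\mathbb E\gamma=\sup_m\mathbb Ef_m/m$.*

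## 2. Proof of Theorem 1

### 2.1. The limit

Concatenating paths gives
$$
G_{a+b}\ge G_a+G_b\circ T_{x(a)}.
\tag{3}
$$
Let $\delta_z$ denote the type of a single step $z$.

**Step 1: limits along rays.** Fix $a\in\mathbb N^{\mathcal R}$. By (3) and Kingman's theorem, $G_{ma}/m$ converges a.s. to some $\gamma_a$. For any $z\in\mathcal R$ we have $a_z\ge1$, so (3) gives
$$
G_{(m+1)a}\ge G_{\delta_z}+G_{ma}\circ T_z+G_{a-\delta_z}\circ T_{z+x(ma)}.
$$
Divide by $m$. The last term then tends to $0$ in probability, because before division its law does not depend on $m$. Hence $\gamma_a\ge\gamma_a\circ T_z$ a.s. The two sides have the same law, so they are equal a.s. By ergodicity $\gamma_a$ is constant, and Kingman's formula for its mean gives
$$
\mathbb EG_a\le\gamma_a\le|a|\Lambda.
\tag{4}
$$

**Step 2: the lower bound.** Fix $a\in\mathbb N^{\mathcal R}$ and $z\in\mathcal R$, and write $n=m|a|+j$ with $0\le j<|a|$. By (3),
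$$
\log Z_n\ge G_{j\delta_z}+G_{ma}\circ T_{jz}.
$$
Only finitely many $j$ occur, so $\liminf n^{-1}\log Z_n\ge\gamma_a/|a|\ge\mathbb EG_a/|a|$ a.s. Taking the supremum over $a$ gives $\liminf n^{-1}\log Z_n\ge\Lambda$.

**Step 3: the upper bound.** We may assume $\Lambda<\infty$. Subtracting a constant from $V$ preserves (H), so we may assume $\Lambda=0$.

Fix $0<\varepsilon\le1/(2r)$. Let $n\ge1/\varepsilon$ and $m=\lfloor\varepsilon n\rfloor\ge\varepsilon n/2$. Given a type $c$ with $|c|=n$, round it up to $ma$, where $a_z=\lceil c_z/m\rceil+1$. The difference $b=ma-c$ satisfies
$$
m\le b_z<2m\qquad(z\in\mathcal R).
$$
Moreover, $a$ lies in the finite set $A=\{a\in\mathbb N^{\mathcal R}:\max_za_z\le2+2/\varepsilon\}$, which does not depend on $n$.

Build one path of type $b$ from $x(c)$ as follows. For each nonzero $z$ in turn, take the $b_z$ steps $z$ in a straight run. If $0\in\mathcal R$, insert the zero steps into the first run, at most two before each of its steps. This is possible because $b_0<2m$ and the run has at least $m$ steps.

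Since $|b|<2rm\le n$, each run starts at a point $y\in D_n\cup\dots\cup D_{2n}$. Its steps depart from sites $y+iz$ with $0\le i<2\varepsilon n$, at most three times from each. Therefore $G_b\circ T_{x(c)}\ge-3rS(2n,\varepsilon)$, and (3) gives
$$
G_c\le G_{ma}+3rS(2n,\varepsilon).
$$
There are at most $(n+1)^r$ types of length $n$, so
$$
\log Z_n\le r\log(n+1)+\max_{a\in A}G_{ma}+3rS(2n,\varepsilon).
$$
For each $a\in A$ we have $G_{ma}/n\to\varepsilon\gamma_a$, and $\gamma_a\le0$ by (4). Divide by $n$, let $n\to\infty$, and then let $\varepsilon\downarrow0$. By (H), $\limsup n^{-1}\log Z_n\le0=\Lambda$ a.s.

### 2.2. The formulas

We return to the original $V$ and prove the cycle
$$
\Lambda\le\inf_{\mathcal K_0}K\le\inf_{L^+}K'\le\inf_{L^{++}}K'\le\Lambda.
$$
The third inequality holds because $L^{++}\subset L^+$.

**Step 4: the first inequality.** Let $F\in\mathcal K_0$ with $K(F)<\infty$. For the potential $V+F$, the steps from any site have total weight at most $e^{K(F)}$. Hence the $n$-step paths from $0$ have total weight at most $e^{nK(F)}$.

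All paths of type $a$ from $0$ have the same endpoint, so $F$ has the same sum $F_a$ along each of them. Keeping only these paths gives
$$
G_a+F_a\le|a|K(F)\quad\text{a.s.}
$$
Since $\mathbb EF_a=0$, we get $\mathbb EG_a\le|a|K(F)$. Thus $\Lambda\le K(F)$.

**Step 5: the second inequality.** Let $g\in L^+$ with $K'(g)<\infty$. Put $f=\log g$ and $F(\cdot,z)=f\circ T_z-f$. Then $F$ is a cocycle and $K(F)=K'(g)$. Also $F(\cdot,z)\le K(F)+U$, so $F^+$ is integrable. The events $\{f>t\}$ and $\{f\circ T_z>t\}$ have equal probability, so
$$
\mathbb EF^+(\cdot,z)=\int_{\mathbb R}\mathbb P(f\le t<f\circ T_z)\,dt
=\int_{\mathbb R}\mathbb P(f\circ T_z\le t<f)\,dt=\mathbb EF^-(\cdot,z).
$$
Hence $F\in\mathcal K_0$.

**Step 6: the last inequality.** Suppose $\Lambda<\lambda<\infty$. By Step 3,
$$
g_\lambda=\sum_{n\ge0}e^{-\lambda n}Z_n
\tag{5}
$$
is a.s. finite, and it is at least $Z_0=1$. So $g_\lambda\in L^{++}$. Since $QZ_n=Z_{n+1}$,
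$$
Qg_\lambda=e^\lambda(g_\lambda-1)\le e^\lambda g_\lambda .
$$
Thus $K'(g_\lambda)\le\lambda$, and letting $\lambda\downarrow\Lambda$ completes the proof of (2). Finally, $g_\lambda$ is a function of $(Z_n)_{n\ge0}$, which proves the assertion about measurability. ∎

## 3. Proof of Theorem 2

We minimize a strictly convex functional over nested convex sets, a device also used in [DS94, Lemma A1.1].

If $\Lambda=\infty$, then $F=0$ is a minimizer. Otherwise the sets
$$
C_i=\{F\in\mathcal K_0:K(F)\le\Lambda+1/i\},\qquad i\ge1,
$$
are nonempty by Theorem 1. They are decreasing, and they are convex because the exponential is convex.

For $F\in C_1$, view $u_F=e^{(V+F)/2}$ as an element of $L^2(\Omega\times\mathcal R)$, with the uniform probability on $\mathcal R$. Then $\|u_F\|^2\le e^{\Lambda+1}$. For $F,F'\in C_1$ we have $u_Fu_{F'}=u_{(F+F')/2}^2$, so
$$
\|u_F-u_{F'}\|^2=\|u_F\|^2+\|u_{F'}\|^2-2\|u_{(F+F')/2}\|^2.
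\tag{6}
$$
The numbers $s_i=\inf_{F\in C_i}\|u_F\|^2$ increase to a finite limit. Choose $F_i\in C_i$ with $\|u_{F_i}\|^2\le s_i+1/i$. For $j\ge i$ the midpoint of $F_i$ and $F_j$ lies in $C_i$, so (6) gives
$$
\|u_{F_i}-u_{F_j}\|^2\le s_j-s_i+2/i .
$$
Thus $(u_{F_i})$ is Cauchy in $L^2$. Along a subsequence, $F_i$ therefore converges a.s. to some $F$ with values in $[-\infty,\infty)$, and $K(F)\le\Lambda$.

Apply Fatou's lemma to the nonnegative functions $\Lambda+1+U-F_i(\cdot,z)$. It shows that $F(\cdot,z)$ is integrable, with mean $\mu(z)\ge0$. In particular $F$ is a.s. finite, and it inherits the cocycle identities from the $F_i$. Taking expectations in these identities shows that $\mu$ is also a cocycle. Hence $F-\mu\in\mathcal K_0$ and $K(F-\mu)\le K(F)\le\Lambda$. ∎

## 4. Disorder regimes

This section is not needed for Theorems 1 and 2. It derives the remaining theorems of [RSY17], namely 2.4, 2.6 and 2.8–2.10, from one lemma.

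Let $\Omega=\Gamma^{\mathbb Z^d}$ with $d\ge2$, i.i.d. coordinates and the usual shifts. Let $\mathcal R=\{e_1,\dots,e_d\}$, and let $V(\omega,z)$ depend only on $(\omega_0,z)$. We assume (H) only where stated. Put
$$
\mathcal F_n=\sigma(\omega_x:x\in\mathbb Z_+^d,\ |x|_1<n),\qquad n\le\infty .
$$
In this section $L^+$, $L^{++}$ and $L^1$ consist of $\mathcal F_\infty$-measurable functions.

For such a function $\varphi\ge0$ we have $Q^n\varphi=\sum_{|a|=n}e^{G_a}\,\varphi\circ T_{x(a)}$. In each term, $G_a$ is $\mathcal F_n$-measurable and $\varphi\circ T_{x(a)}$ is independent of $\mathcal F_n$. Hence
$$
\mathbb E[Q^n\varphi\mid\mathcal F_n]=Z_n\,\mathbb E\varphi .
\tag{7}
$$

The annealed free energy is $\Lambda_{\rm ann}=\log\mathbb EZ_1$. When it is finite, $W_n=e^{-n\Lambda_{\rm ann}}Z_n$ is a nonnegative martingale of mean one, with an a.s. limit $W$. *Weak disorder* means that $\Lambda_{\rm ann}<\infty$ and $W>0$ a.s.

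**Lemma 3.** *Let $g\in L^+$ and $\lambda\in\mathbb R$ satisfy $Qg\le e^\lambda g$ a.s., and put $h_n=e^{-\lambda n}Z_n$.*

*(i) If $\mathbb Eg<\infty$, then $\Lambda_{\rm ann}\le\lambda$. If in addition $\lambda=\Lambda_{\rm ann}$, then $g=W\,\mathbb Eg$, so weak disorder holds.*

*(ii) If $\mathbb P(\limsup h_n>0)>0$, then $\mathbb Eg<\infty$ and $\lambda=\Lambda_{\rm ann}$. Hence again $g=W\,\mathbb Eg$ and weak disorder holds.*

Part (i) follows [CY06, Proposition 3.1] and [RSY17], and the truncation in (ii) is from [RSY17]. The change is to apply martingale convergence to a single fixed function. This replaces three separate limiting arguments in [RSY17], including one with stopping times.

*Proof.* (i) By (7), $e^{\Lambda_{\rm ann}}\mathbb Eg=\mathbb EQg\le e^\lambda\mathbb Eg$. If $\lambda=\Lambda_{\rm ann}$, this forces $Qg=e^\lambda g$ a.s. Then (7) gives $\mathbb E[g\mid\mathcal F_n]=W_n\,\mathbb Eg$. Let $n\to\infty$.

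(ii) Choose $t>0$ such that $B=\{\limsup h_n>t\}$ has positive probability. For $M\in\mathbb N$,
$$
\frac{Q^n(g\wedge M)}{Z_n}\le M\wedge\frac g{h_n}.
$$
Condition on $\mathcal F_n$ and use (7). On the event $\{h_n\ge t\}\in\mathcal F_n$ this gives
$$
\mathbb E[g\wedge M]\le\mathbb E[M\wedge(g/t)\mid\mathcal F_n].
$$
The right side converges a.s. to $M\wedge(g/t)$. So $\mathbb E[g\wedge M]\le g/t$ a.s. on $B$, and letting $M\to\infty$ shows that $\mathbb Eg<\infty$.

By (i), $\lambda\ge\Lambda_{\rm ann}$. Strict inequality would give $\mathbb E\sum_nh_n<\infty$, contradicting $\mathbb P(B)>0$. ∎

**Theorem 4.**

*(a) $\Lambda_{\rm ann}=\inf_{L^+\cap L^1}K'=\inf_{L^{++}\cap L^1}K'$. If $\Lambda_{\rm ann}<\infty$ and weak disorder fails, neither infimum is attained.*

*(b) Under weak disorder, $QW=e^{\Lambda_{\rm ann}}W$. The minimizers of $K'$ over $L^+$, and those over $L^+\cap L^1$, are exactly the positive multiples of $W$. There is no minimizer over $L^{++}$ or over $L^{++}\cap L^1$ unless $Z_1$ is a.s. constant.*

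*(c) Assume (H) and $\Lambda<\infty$, and put $h_n=e^{-n\Lambda}Z_n$. Weak disorder holds if and only if $0<\liminf h_n<\infty$ a.s. If weak disorder fails and $\mathbb P(\limsup h_n>0)>0$, then $K'$ has no minimizer over $L^+$ or over $L^{++}$.*

*Proof.* (a) By Lemma 3(i), both infima are at least $\Lambda_{\rm ann}$. For $\lambda>\Lambda_{\rm ann}$, the function $g_\lambda\ge1$ in (5) is integrable, and $K'(g_\lambda)\le\lambda$ as in Step 6. This proves the formulas. If $\Lambda_{\rm ann}<\infty$, a minimizer forces weak disorder by Lemma 3(i).

(b) Letting $n\to\infty$ in $QW_n=e^{\Lambda_{\rm ann}}W_{n+1}$ gives $QW=e^{\Lambda_{\rm ann}}W$. Fatou's lemma gives $W\in L^1$. By Lemma 3(ii) with $\lambda=\Lambda_{\rm ann}$, every $g\in L^+$ with $K'(g)\le\Lambda_{\rm ann}$ is a multiple of $W$. Together with (a), this shows that all four infima equal $\Lambda_{\rm ann}$ and that only multiples of $W$ can attain them.

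It remains to show that $W\in L^{++}$ forces $Z_1$ to be constant. If $W\ge t>0$ a.s., then $W_n\ge\mathbb E[W\mid\mathcal F_n]\ge t$ a.s. for every $n$. If $Z_1$ is not constant, then $\mathbb P(W_1\le\theta)>0$ for some $\theta\in(0,1)$. By independence, with positive probability $W_1\circ T_x\le\theta$ for all $x\in\mathbb Z_+^d$ with $|x|_1<n$. On that event $W_n\le\theta^n$, a contradiction for large $n$.

(c) Under weak disorder $n^{-1}\log W_n\to0$, so $\Lambda=\Lambda_{\rm ann}$ and $h_n\to W\in L^+$. Conversely, suppose $g=\liminf h_n\in L^+$. The identity $Qh_n=e^\Lambda h_{n+1}$ gives $Qg\le e^\Lambda g$, and Lemma 3(ii) gives weak disorder.

Finally, by Theorem 1 any minimizer over $L^+$ or $L^{++}$ satisfies $Qg\le e^\Lambda g$. If $\mathbb P(\limsup h_n>0)>0$, Lemma 3(ii) again gives weak disorder. ∎

By Fatou's lemma, the condition $\mathbb P(\limsup h_n>0)>0$ holds whenever $\limsup_n\mathbb P(h_n\ge1)>0$. The latter is implied by the hypothesis of [RSY17, Proposition 2.11], which is verified there for the log-gamma polymer with small parameter. We do not address the conjecture of [RSY17] on general very strong disorder.
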